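\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\trade}{\rightsquigarrow}

\title{On data-based growth optimal investment with transaction costs under stationarity and ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study long-run investment in finitely many assets when every trade is charged a proportional cost and the law of the market is unknown. A strategy is constructed from the observed data alone and is shown to be universally consistent. On every stationary and ergodic market it attains almost surely the largest growth rate available to an investor who knows the law and the infinite past. No Markov, mixing or moment condition is imposed, and the cost rates may be random. Averaging over starting times turns the strategy into a time-invariant rule based on the last $N$ observations, whose growth rate tends to the optimum as $N\to\infty$. For finite-valued markets driven by a hidden Markov chain the loss is of order $(\log N)/N$, and this order cannot be improved.
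\end{abstract}

\section{Introduction}\label{se1}

This paper deals with maximizing the growth rate of wealth in discrete time when trading is costly. We use the following model. There are $d$ assets, and a number $\kappa\in(0,1]$ is fixed. At time $t\in\Z$ the investor observes
\[
Z_t=(X_t,\Lambda_t,Y_t).
\]
Here $X_t\in\R_+^d\setminus\{0\}$ is the vector of gross returns over the period which has just ended, and $Y_t$ is side information with values in a Euclidean space. The $d\times d$ matrix $\Lambda_t$ has entries in $[\kappa,1]$ and ones on the diagonal. One unit of money taken out of asset $i$ at time $t$ buys $\Lambda_t(i,j)$ units of money in asset $j$ (cf.\ Kabanov~\cite{Ka99}). We denote the set of possible observations by $\cZ$ and put $Z_s^t=(Z_s,\dots,Z_t)$.

Holdings are vectors $a\in\R_+^d$, with total value $|a|=\sum_j a^{(j)}$. Given an observation $z=(x,\lambda,y)$, we write $a\trade a'$ if $a$ can be traded into $a'$, that is, if there are numbers $f_{ij}\ge0$ with
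\[
\sum_j f_{ij}\le a^{(i)}\quad\text{for all }i,\qquad
\sum_i\lambda_{ij}f_{ij}\ge a'^{(j)}\quad\text{for all }j .
\]
Let $\Delta=\{b\in\R_+^d:|b|=1\}$ be the set of portfolios, and let $b\circ x$ be the coordinatewise product. If one unit of money was invested according to $b$ and is now rebalanced to $b'$, then the amount which remains is
\begin{equation}\label{gamma}
\gamma(b,b';z):=\max\{\gamma\ge0:\ b\circ x\trade\gamma\, b'\}.
\end{equation}
A \emph{strategy} is a sequence $\mathbf b=(b_t)_{t\ge0}$ of measurable maps from the space of infinite pasts into $\Delta$. Its portfolio at time $t$ is $b_t(Z_{-\infty}^t)$, which we abbreviate by $b_t$, and its wealth after $n$ periods is
\[
S_n(\mathbf b):=\prod_{t=1}^n\gamma(b_{t-1},b_t;Z_t).
\]
Current holdings are functions of the past, so strategies with a no-trade region are included.

We want a strategy $\hat{\mathbf b}$ whose portfolio at time $t$ depends on $Z_1^t$ only, which does not involve the law of $(Z_t)$, and which satisfies
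\begin{equation}\label{goal}
\liminf_{n\to\infty}\frac1n\log\frac{S_n(\hat{\mathbf b})}{S_n(\mathbf b)}\ge0\qquad\text{a.s.}
\end{equation}
for every stationary and ergodic market and every strategy $\mathbf b$.

Without costs the optimal strategy was identified by Algoet and Cover~\cite{AC88}, and universally consistent strategies were given by Algoet~\cite{Al92} and by Gy\"orfi, Lugosi and Udina~\cite{GLU06}. These results use the fact that each period can be optimized separately, which is no longer true when trading is costly. For a known law, optimal strategies under costs have been obtained for Markov markets (cf., e.g., Gy\"orfi and Vajda~\cite{GV08} or Palczewski and Stettner~\cite{PS07}) and for stationary markets in the theory of von Neumann--Gale dynamics (cf.\ Evstigneev and Schenk-Hopp\'e~\cite{ES08} and Babaei \emph{et al.}~\cite{BESZ20}).

For an unknown law, Iyengar and Cover~\cite{IC00} treated horse races, and Iyengar~\cite{Iy05} treated two assets with independent and identically distributed returns. The closest earlier result is due to Gy\"orfi and Walk~\cite{GW12}. They constructed optimal empirical strategies for first-order Markov markets with bounded returns, under regularity conditions on the transition law. The strategy of Blum and Kalai~\cite{BK99} needs no stochastic assumption, but it competes only with constantly rebalanced portfolios, which are in general not optimal. To our knowledge it has remained open whether (\ref{goal}) can be achieved for all stationary and ergodic markets. We show that it can.

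Three tools enter the solution. The first is dynamic programming, which gives a pathwise upper bound for the growth rate of all strategies. The second is the pooling of countably many experts, as in Cover~\cite{Co91}, Algoet~\cite{Al92} and Blum and Kalai~\cite{BK99}. The third is the averaging device which Kohler and Walk~\cite{KW13} used for optimal stopping. A sequential procedure is run from each of the last $n$ starting times, and the results are averaged. By stationarity, a guarantee for the mean over $n$ periods then becomes a guarantee for a single period. Related averages occur in Algoet~\cite{Al92} and in Han, Jana and Wu~\cite{HJW23}.

In our problem the arithmetic mean used in~\cite{KW13} fails, because keeping its weights equal is itself a costly trade. The main new step is a weighted average which finances its own rebalancing and loses at most $2\log(1/\kappa)/n$ per period. We apply it twice. It shows that simple experts, which know neither the time nor their own holdings, come arbitrarily close to the optimal growth rate. It also converts the pooled strategy into a universal rule with a rolling window.

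Section~\ref{se2} contains the construction and Section~\ref{se3} the main results. In Section~\ref{se4} we determine the rate of convergence for finite-state markets. The proofs are collected in Section~\ref{se5}, except for the proof of the upper bound, which forms the Appendix.

\section{Construction of an approximation of the growth optimal strategy}\label{se2}

We begin with the quantity which is to be attained. Multiplying $X_t$ by a positive number changes the wealth of all strategies by the same factor. We may therefore divide $X_t$ by its largest coordinate and append this coordinate to $Y_t$. Except in Corollary~\ref{co1}, we assume from now on
\[
\max_j X_t^{(j)}=1 .
\]

The relation $\trade$ has two properties which will be used throughout.
\begin{itemize}
\item[(T1)] If $a\trade a'$, then $|a'|\le|a|$. If $|a'|\le\kappa|a|$, then $a\trade a'$.
\item[(T2)] If $a_k\trade a_k'$, $c_k\ge0$ and $\sum_kc_k|a_k|<\infty$, then $\sum_kc_ka_k\trade\sum_kc_ka_k'$. The relation also persists if its left-hand side is enlarged.
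\end{itemize}
For the second part of (T1) take $f_{ij}=a^{(i)}a'^{(j)}/|a'|$, and for (T2) add the arrays $(f_{ij})$. The constraints defining $\trade$ are closed and the $f_{ij}$ are bounded. Hence the maximum in (\ref{gamma}) is attained, and $\gamma$ is upper semicontinuous. By (T1),
\begin{equation}\label{bounds}
\kappa\langle b,x\rangle\le\gamma(b,b';z)\le\langle b,x\rangle\le1 .
\end{equation}
Put $g:=\log\gamma$. If all coordinates of $b$ are at least $\varepsilon$, then $\log(\kappa\varepsilon)\le g(b,b';z)\le0$.

For a stationary market define
\begin{equation}\label{Wstar}
V_n:=\sup_{\mathbf b}\E\{\log S_n(\mathbf b)\},\qquad W^*:=\inf_{n\in\N}\frac{V_n}{n}.
\end{equation}
The uniform portfolio $u=(1/d,\dots,1/d)$ shows that $\log(\kappa/d)\le W^*\le0$. No strategy grows faster than $W^*$.

\begin{lemma}\label{le1}
If $(Z_t)$ is stationary and ergodic, then every strategy $\mathbf b$ satisfies
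\[
\limsup_{n\to\infty}\frac1n\log S_n(\mathbf b)\le W^*\qquad\text{a.s.}
\]
\end{lemma}

A \emph{rule} is a strategy which applies the same map $\varphi$ at all times, so that $b_t=\varphi(Z_{-\infty}^t)$. Its expected gain per period is
\[
W(\varphi):=\E\bigl\{g\bigl(\varphi(Z_{-\infty}^0),\varphi(Z_{-\infty}^1);Z_1\bigr)\bigr\}.
\]
Stationarity gives $nW(\varphi)\le V_n$ for all $n$, and hence
\begin{equation}\label{WleW}
W(\varphi)\le W^* .
\end{equation}
On an ergodic market, $n^{-1}\log S_n(\varphi)\to W(\varphi)$ a.s.\ by the ergodic theorem.

Next we define the experts. For an integer $m\ge2d$ let
\[
\Delta_m:=\bigl\{c\in\Delta:\ mc^{(j)}\in\{1,2,\dots\}\text{ for all }j\bigr\}.
\]
For $k\in\N$ let $\mathcal C_k$ be the countable algebra on $\cZ^k$ generated by the sets on which one real coordinate is at most a given rational number. A rule is called \emph{elementary} if, for some $k$ and $m$, it takes values in $\Delta_m$, depends only on the last $k$ observations, and has level sets in $\mathcal C_k$. There are countably many elementary rules. We enumerate them as $\varphi_1,\varphi_2,\dots$, with parameters $(k_i,m_i)$.

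The $i$th expert $\mathbf b^{(i)}$ holds $u$ at times $t<k_i$ and follows $\varphi_i$ from time $k_i$ on. Choose numbers $p_i>0$ with $\sum_ip_i=1$. Our strategy $\hat{\mathbf b}$ is given by
\begin{equation}\label{hatb}
\hat b_t:=\frac{\sum_ip_iS_t(\mathbf b^{(i)})\,b^{(i)}_t}{\sum_ip_iS_t(\mathbf b^{(i)})}.
\end{equation}
It depends on $Z_1^t$ only. The denominator is at most one, so the first expert guarantees that all coordinates of $\hat b_t$ are at least $p_1(\kappa/m_1)^t/m_1$.

It remains to describe the averaging step. Fix $n\in\N$. Let $\mathbf b$ be a strategy for which the coordinates of $b_0,\dots,b_{n-1}$ are bounded below by a positive constant. Such a strategy is called \emph{$n$-interior}. We restart $\mathbf b$ every $n$ periods, in each of the $n$ possible phases. Thus, for $r\in\{0,\dots,n-1\}$ and $t\in\Z$, we put
\[
\pi_t^r:=b_{(t-r)\bmod n}(Z_{-\infty}^t),\qquad
g_t^r:=g(\pi^r_{t-1},\pi_t^r;Z_t),\qquad
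\bar g_t:=\frac1n\sum_{r=0}^{n-1}g_t^r .
\]

The arithmetic mean of the portfolios $\pi_t^r$ can be much worse than $\mathbf b$. To see this, let $d=2$, let both off-diagonal entries of $\Lambda_t$ be $1/4$, and let the $X_t$ be independent and equal to $(1,\frac14)$ or $(\frac14,1)$ with equal probability. Suppose that $n$ is even and that $\mathbf b$ holds the first asset for $n/2$ periods and then the second. It gains $\log\frac12-O(1/n)$ per period. The mean of its restarts is the constant portfolio $(\frac12,\frac12)$, which gains $\log\frac25$ for every $n$. The gap persists if $\mathbf b$ is moved slightly into the interior of $\Delta$.

We therefore let the weight of each phase follow its recent performance. With $\delta:=n^{-1}\log(1/\kappa)$, set
\begin{equation}\label{Fdef}
F_{t,l}^r:=\exp\Biggl(\sum_{v=t-l+1}^t\bigl(g_v^r-\bar g_v+\delta\bigr)\Biggr)\qquad(l=0,1,\dots,n),
\end{equation}
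where $F_{t,0}^r=1$. Then define
\begin{equation}\label{Adef}
H_t:=\sum_{r=0}^{n-1}\sum_{l=0}^{n-1}F_{t,l}^r\,\pi_t^r,\qquad
(A_n\mathbf b)(Z_{-\infty}^t):=\frac{H_t}{|H_t|}.
\end{equation}
A shift of time only permutes the phases $r$. Hence $\bar g_t$ and $H_t$ are fixed functions of $Z_{-\infty}^t$, and $A_n\mathbf b$ is a rule. If each $b_j$ uses only the last $j$ observations, then $A_n\mathbf b$ uses at most the last $2n$ observations. The terms with a common $l$ form a fund which was opened $l$ periods ago. In this respect (\ref{Adef}) resembles the overlapping portfolios of Jegadeesh and Titman~\cite{JT93}.

Our rule with a rolling window is
\[
\hat\varphi_n:=A_n\hat{\mathbf b}.
\]
Neither $\hat{\mathbf b}$ nor $\hat\varphi_n$ involves the law of the market.

\section{Main theoretical results}\label{se3}

The first theorem states that $\hat{\mathbf b}$ attains the bound of Lemma~\ref{le1}.

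\begin{theorem}\label{th1}
Let $(Z_t)_{t\in\Z}$ be any stationary and ergodic process with values in $\cZ$, and let $\hat{\mathbf b}$ be defined by (\ref{hatb}). Then
\[
\frac1n\log S_n(\hat{\mathbf b})\to W^*\qquad\text{a.s.}
\]
Moreover, (\ref{goal}) holds for every strategy $\mathbf b$ on every stationary market, ergodic or not.
\end{theorem}

This is a statement about the mean gain over many periods. The second theorem concerns the gain in one period of a fixed rule which is given $2n$ observations.

\begin{theorem}\label{th2}
For every stationary market and every $n\in\N$,
\begin{equation}\label{oracle}
W(\hat\varphi_n)\ge\sup_{i\in\N}\Bigl(W(\varphi_i)-\frac{\log(1/p_i)+k_i\log(m_i/\kappa)+2\log(1/\kappa)}{n}\Bigr).
\end{equation}
Furthermore, $W(\hat\varphi_n)\to W^*$ as $n\to\infty$.
\end{theorem}

Returns may be zero, so defaults and horse races are covered. The returns, the costs and the side information may depend on each other in any way. We do use that the costs are proportional, that $\kappa>0$ and that there are no short positions. We make no claim about the computational cost of the strategies.

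As an application, consider the model of Gy\"orfi and Walk~\cite{GW12}. Sales and purchases are charged at fixed rates $c_s,c_p\in[0,1)$, which corresponds to
\[
\Lambda_t(i,j)=\kappa=\frac{1-c_s}{1+c_p}\qquad(i\ne j).
\]
We return to the original monetary units and apply the ergodic theorem to $\log\max_jX_t^{(j)}$. Lemma~\ref{le1} and Theorem~\ref{th1} then give the following.

\begin{corollary}\label{co1}
In this model let the return vectors $(X_t)$ be stationary and ergodic with $\E|\log\max_jX_1^{(j)}|<\infty$. Then every strategy $\mathbf b$ satisfies
\[
\limsup_{n\to\infty}\frac1n\log S_n(\mathbf b)\le
\lim_{n\to\infty}\frac1n\log S_n(\hat{\mathbf b})
=W^*+\E\Bigl\{\log\max_jX_1^{(j)}\Bigr\}\qquad\text{a.s.},
\]
where $W^*$ is the constant (\ref{Wstar}) of the normalized market.
\end{corollary}

\section{Application to finite-state markets}\label{se4}

In this section we determine how fast $W^*$ can be approached when the market is a function of a finite Markov chain. Such markets include Markov chains of any order and hidden Markov models with finitely many values. The chain may mix arbitrarily slowly, and the investor does not know its number of states. We write $e_1,\dots,e_d$ for the unit vectors.

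\begin{theorem}\label{th3}
\textup{(a)} Let $\cZ_0\subset\cZ$ have $q<\infty$ elements. For each $n\in\N$ there is a rule $\psi_n$, based on the last $2n$ observations, with the following property. If $s\in\N$, if $(\xi_t)$ is a stationary Markov chain on $s$ states and if $Z_t=f(\xi_t)$ for a map $f$ into $\cZ_0$, then
\[
W^*-W(\psi_n)\le\frac{s^2\log(n+1)+s\log(4q)+2\log(1/\kappa)}{n}.
\]

\textup{(b)} There is an absolute constant $C$ for which the following holds. Let $3\le s\le\sqrt N/C$ and $d=s$, fix any cost matrix $\lambda$, and let $\psi$ be a rule based on the last $N$ observations. Then
\[
\sup\bigl(W^*-W(\psi)\bigr)\ge\frac{s^2}{CN}\log\frac{N}{s^2},
\]
where the supremum is over the markets $Z_t=(e_{\xi_t},\lambda,1)$ with $(\xi_t)$ a stationary Markov chain on $\{1,\dots,s\}$.
\end{theorem}

Thus, for fixed $\kappa$, for $q=s\ge3$ and for $N\ge\max(s^3,C^2s^2)$, the minimax loss in the markets of part (b) is of order $s^2(\log N)/N$. In the upper bound the costs enter only through the term $2\log(1/\kappa)/n$.

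Part (a) combines our averaging step with the argument by which Barron and Cover~\cite{BC88} bound the value of information. The passage from a coding bound to a bound for one period follows Han, Jana and Wu~\cite{HJW23} and Han, Jiang and Wu~\cite{HJW24}, who studied prediction. Part (b) reduces to the lower bound in~\cite{HJW23}, through a computation for horse races of the kind made in~\cite{IC00}.

\section{Proofs}\label{se5}

\subsection{Preliminaries to the proof of Theorem \ref{th1}}

The first lemma says that merging several accounts does no harm. The argument is well known (cf.~\cite{BK99}).

\begin{lemma}\label{le2}
Let $\mathbf b^{(i)}$ be countably many strategies, and let $p_i\ge0$ with $\sum_ip_i=1$. Put $\bar S_t=\sum_ip_iS_t(\mathbf b^{(i)})$. Define $\bar b_t$ by the right-hand side of (\ref{hatb}) if $\bar S_t>0$, and by $\bar b_t=u$ otherwise. Then $S_n(\bar{\mathbf b})\ge\bar S_n$ for all $n$ on every path.
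\end{lemma}

\begin{proof}
For each $i$ we have $S_{t-1}(\mathbf b^{(i)})\,b_{t-1}^{(i)}\circ X_t\trade S_t(\mathbf b^{(i)})\,b_t^{(i)}$. By (T2) this yields
\[
\bar S_{t-1}\,\bar b_{t-1}\circ X_t\trade\bar S_t\,\bar b_t .
\]
If $\bar S_n>0$, then $\bar S_t>0$ for all $t\le n$, and so $\gamma(\bar b_{t-1},\bar b_t;Z_t)\ge\bar S_t/\bar S_{t-1}$. Multiply these inequalities and use $\bar S_0=1$.
\end{proof}

The second lemma reduces the problem to finitely many portfolios with bounded gains. It is the reason why no moment condition is needed.

\begin{lemma}\label{le3}
For every $m\ge2d$ there is a measurable map $\rho_m:\Delta\to\Delta_m$ such that
\[
g\bigl(\rho_m(b),\rho_m(b');z\bigr)\ge g(b,b';z)-\frac{2d}{m\kappa}\qquad(b,b'\in\Delta,\ z\in\cZ).
\]
\end{lemma}

\begin{proof}
The integers $n_j=\lfloor(m-d)b^{(j)}\rfloor+1$ have sum at most $m$. Add the deficit to $n_1$ and put $\rho_m(b)=(n_j/m)_j$. With $\eta=d/m\le1/2$ we have $\rho_m(b)\ge(1-\eta)b$ coordinatewise. In particular,
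\[
\rho_m(b')=(1-\eta)b'+\eta v\qquad\text{for some }v\in\Delta .
\]
Let $a=b\circ x$ and $\gamma=\gamma(b,b';z)$, so that $\gamma\le|a|$. Choose $\theta\in(0,1)$ with
\[
\frac{\theta\kappa}{1-\theta}=\frac{\eta}{1-\eta}.
\]
Then $(1-\theta)a\trade(1-\theta)\gamma b'$, and $\theta a\trade\theta\kappa\gamma v$ by (T1). Adding these relations gives
\[
a\trade(1-\theta)\gamma\Bigl(b'+\frac{\eta}{1-\eta}v\Bigr)=\frac{(1-\theta)\gamma}{1-\eta}\,\rho_m(b').
\]
Since $\rho_m(b)\circ x\ge(1-\eta)a$, we obtain $\gamma(\rho_m(b),\rho_m(b');z)\ge(1-\theta)\gamma$. Finally,
\[
\frac1{1-\theta}=1+\frac{\eta}{\kappa(1-\eta)}\le e^{2\eta/\kappa}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Both theorems rest on the following property of the averaging step. Its proof is given in the next subsection.

\begin{lemma}\label{le4}
If $\mathbf b$ is $n$-interior, then on every stationary market
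\[
W(A_n\mathbf b)\ge\frac{\E\{\log S_n(\mathbf b)\}-2\log(1/\kappa)}{n}.
\]
\end{lemma}

We first show that on every stationary market
\begin{equation}\label{rich}
\sup_{i\in\N}W(\varphi_i)=W^* .
\end{equation}
By (\ref{WleW}) only the inequality ``$\ge$'' has to be proved.

Let $\mathbf b$ be any strategy, and let $n\in\N$ and $m\ge2d$. The rounded strategy $(\rho_m(b_t))_t$ is $n$-interior. By Lemmas~\ref{le3} and~\ref{le4}, its average is a rule $\varphi$ with
\[
W(\varphi)\ge\frac{\E\{\log S_n(\mathbf b)\}-2\log(1/\kappa)}{n}-\frac{2d}{m\kappa}.
\]
Let $m\to\infty$, take the supremum over $\mathbf b$, and use $V_n/n\ge W^*$. Letting $n\to\infty$, we see that the supremum of $W(\varphi)$ over all rules is $W^*$.

Now fix a rule $\varphi$, an integer $m\ge2d$ and $\varepsilon>0$. The rule $\varphi'=\rho_m\circ\varphi$ takes finitely many values, and $W(\varphi')\ge W(\varphi)-2d/(m\kappa)$. The cylinder sets with bases in $\bigcup_k\mathcal C_k$ form an algebra which generates the $\sigma$-algebra on the space of pasts. Hence each level set of $\varphi'$ can be approximated in probability by such a cylinder set. It follows that some elementary rule $\varphi_i$ with values in $\Delta_m$ satisfies
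\[
\PP\{\varphi_i(Z_{-\infty}^0)\ne\varphi'(Z_{-\infty}^0)\}\le\varepsilon .
\]
The gains of $\varphi_i$ and $\varphi'$ in period $1$ lie in $[-\log(m/\kappa),0]$. By stationarity they agree outside an event of probability at most $2\varepsilon$. Therefore
\[
W(\varphi_i)\ge W(\varphi)-\frac{2d}{m\kappa}-2\varepsilon\log\frac m\kappa .
\]
Letting first $\varepsilon\to0$ and then $m\to\infty$ proves (\ref{rich}).

Next, Lemma~\ref{le2} gives on every path
\begin{equation}\label{regret}
\log S_n(\hat{\mathbf b})\ge\log p_i+\log S_n(\mathbf b^{(i)})\qquad(i,n\in\N).
\end{equation}
The first $k_i$ gains of the $i$th expert are at least $-\log(m_i/\kappa)$, and all later gains are those of $\varphi_i$. On an ergodic market, (\ref{regret}) and the ergodic theorem imply
\[
\liminf_{n\to\infty}\frac1n\log S_n(\hat{\mathbf b})\ge\sup_{i\in\N}W(\varphi_i)=W^*\qquad\text{a.s.}
\]
Together with Lemma~\ref{le1}, this proves the convergence in Theorem~\ref{th1}, and it proves (\ref{goal}) for ergodic markets.

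For a fixed strategy $\mathbf b$, the set of paths satisfying (\ref{goal}) is a Borel set, and it has probability one under every stationary and ergodic law. By the ergodic decomposition it has probability one under every stationary law. This completes the proof of Theorem~\ref{th1}.

For Theorem~\ref{th2}, note that $W(\varphi_i)\le0$, so that
\[
\E\{\log S_n(\mathbf b^{(i)})\}\ge nW(\varphi_i)-k_i\log(m_i/\kappa).
\]
Insert this into (\ref{regret}) and apply Lemma~\ref{le4} to the $n$-interior strategy $\hat{\mathbf b}$. The result is (\ref{oracle}). The convergence $W(\hat\varphi_n)\to W^*$ follows from (\ref{oracle}), (\ref{rich}) and (\ref{WleW}). \qed

\subsection{Proof of Lemma \ref{le4}}

We claim that on every path and at every time $t$
\begin{equation}\label{selffin}
H_{t-1}\circ X_t\trade e^{\bar g_t-\delta}H_t .
\end{equation}
The definition (\ref{Fdef}) gives
\begin{equation}\label{recursion}
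F^r_{t-1,l}\,e^{g_t^r}=e^{\bar g_t-\delta}F^r_{t,l+1}\qquad(l=0,\dots,n-1).
\end{equation}

Consider first the terms of $H_{t-1}$ with $l\le n-2$. Each of them follows its own phase for one more period. Since $\pi_{t-1}^r\circ X_t\trade e^{g_t^r}\pi_t^r$, (T2) and (\ref{recursion}) yield
\begin{equation}\label{young}
\sum_{r=0}^{n-1}\sum_{l=0}^{n-2}F^r_{t-1,l}\,\pi_{t-1}^r\circ X_t\ \trade\
e^{\bar g_t-\delta}\sum_{r=0}^{n-1}\sum_{l=1}^{n-1}F^r_{t,l}\,\pi_t^r .
\end{equation}

The terms with $l=n-1$ form the oldest fund, which is now sold. By (\ref{bounds}) and (\ref{recursion}), its value is
\[
\sum_{r=0}^{n-1}F^r_{t-1,n-1}\langle\pi_{t-1}^r,X_t\rangle
\ge\sum_{r=0}^{n-1}F^r_{t-1,n-1}\,e^{g_t^r}
=e^{\bar g_t-\delta}\sum_{r=0}^{n-1}F^r_{t,n}.
\]
For every $v$ we have $\sum_r(g_v^r-\bar g_v)=0$. Hence the geometric mean of $F^0_{t,n},\dots,F^{n-1}_{t,n}$ equals $e^{n\delta}=1/\kappa$. By the inequality between the arithmetic and the geometric mean, the value of the oldest fund is at least $e^{\bar g_t-\delta}n/\kappa$.

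According to (T1), this suffices to buy any holdings of total value $e^{\bar g_t-\delta}n$. In particular,
\begin{equation}\label{old}
\sum_{r=0}^{n-1}F^r_{t-1,n-1}\,\pi_{t-1}^r\circ X_t\ \trade\ e^{\bar g_t-\delta}\sum_{r=0}^{n-1}F^r_{t,0}\,\pi_t^r .
\end{equation}
The sum of (\ref{young}) and (\ref{old}) is (\ref{selffin}).

Write $\varphi=A_n\mathbf b$. Dividing (\ref{selffin}) by $|H_{t-1}|$, we get
\begin{equation}\label{pathwise}
g\bigl(\varphi(Z_{-\infty}^{t-1}),\varphi(Z_{-\infty}^t);Z_t\bigr)\ge\bar g_t-\delta+\log|H_t|-\log|H_{t-1}| .
\end{equation}
Because $\mathbf b$ is $n$-interior, the $g_t^r$ are bounded. So $\log|H_t|$ is a bounded stationary sequence, and taking expectations in (\ref{pathwise}) gives
\[
W(\varphi)\ge\E\bar g_1-\delta .
\]

It remains to evaluate $\E\bar g_1$. As $r$ runs through the phases, $g_1^r$ runs through the $n$ terms
\[
g\bigl(b_{j-1}(Z_{-\infty}^0),\,b_{j\bmod n}(Z_{-\infty}^1);\,Z_1\bigr)\qquad(j=1,\dots,n).
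\]
By stationarity, the $j$th term may be shifted to time $j$ without changing its expectation. For $j<n$ it then becomes the gain of $\mathbf b$ in period $j$. For $j=n$ the target portfolio is $b_0(Z_{-\infty}^n)$ in place of $b_n(Z_{-\infty}^n)$. By (\ref{bounds}), this lowers the gain by at most $\log(1/\kappa)$. Consequently
\[
n\,\E\bar g_1\ge\E\{\log S_n(\mathbf b)\}-\log(1/\kappa),
\]
and the assertion follows from $n\delta=\log(1/\kappa)$. \qed

\subsection{Proof of Theorem \ref{th3}}

(a) We first construct a probability distribution $Q$ on $\cZ_0^n$ which dominates all the markets in question. The construction is the usual one by counting types.

Fix $s$. To a table $T\in\{0,\dots,n\}^{s\times s}$ assign the transition matrix obtained by normalizing its rows, where a zero row is replaced by the uniform distribution. For a map $f:\{1,\dots,s\}\to\cZ_0$ and a state $i_0$, let $P_{f,i_0,T}$ be the law of the $f$-images of the first $n$ steps of this chain started at $i_0$. Let $Q_s$ be the arithmetic mean of these laws over all $q^s\,s\,(n+1)^{s^2}$ triples $(f,i_0,T)$, and put
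\[
Q:=\sum_{s\ge1}2^{-s}Q_s .
\]
The choice $s=q$, $f$ bijective and $T=0$ shows that $Q$ has full support.

Now let $Z_t=f(\xi_t)$ be as in the theorem. Given its initial state, the probability of a path of the chain is maximized by the matrix assigned to its own table of transition counts. Summing over all paths with image $z\in\cZ_0^n$, we obtain
\[
\PP\{Z_1^n=z\mid\xi_0=i_0\}\le\sum_TP_{f,i_0,T}(z)\le C_nQ(z),\qquad C_n:=s(2q)^s(n+1)^{s^2}.
\]
By the Markov property,
\begin{equation}\label{dominate}
\PP\{Z_1^n=z\mid Z_{-\infty}^0\}\le C_nQ(z)\qquad\text{a.s.}
\end{equation}

Call a tuple $\mathbf c=(c_0,\dots,c_n)$ of maps $c_t:\cZ_0^t\to\Delta$ a plan, and let $S_n(\mathbf c;z)$ be its wealth on the path $z$. The plans form a compact set, on which $\sum_zQ(z)\log S_n(\mathbf c;z)$ is upper semicontinuous. Let $\mathbf c^*$ be a maximizer. The constant plan $u$ has a finite value, so $S_n(\mathbf c^*;z)>0$ for all $z$.

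For any plan $\mathbf c$ and $\theta\in(0,1)$, Lemma~\ref{le2} provides a plan with wealth at least $(1-\theta)S_n(\mathbf c^*;z)+\theta S_n(\mathbf c;z)$. Hence
\[
\sum_zQ(z)\log\Bigl(1-\theta+\theta\,\frac{S_n(\mathbf c;z)}{S_n(\mathbf c^*;z)}\Bigr)\le0 .
\]
Dividing by $\theta$ and letting $\theta\to0$ gives
\[
\sum_zQ(z)\frac{S_n(\mathbf c;z)}{S_n(\mathbf c^*;z)}\le1 .
\]
Once $Z_{-\infty}^0$ is fixed, any strategy $\mathbf b$ is a plan. So (\ref{dominate}) implies $\E\{S_n(\mathbf b)/S_n(\mathbf c^*)\}\le C_n$. Jensen's inequality and the supremum over $\mathbf b$ yield
\[
\E\{\log S_n(\mathbf c^*)\}\ge V_n-\log C_n\ge nW^*-\log C_n .
\]

Extend $\mathbf c^*$ to a strategy by holding $u$ wherever it is undefined, and pool it with $\hat{\mathbf b}$ as in Lemma~\ref{le2}, with weights $1/2$. The pooled strategy $\bar{\mathbf b}$ uses only $Z_1^t$ at time $t$. It is $n$-interior, because $S_t(\hat{\mathbf b})$ and the coordinates of $\hat b_t$ are bounded below by positive constants. For $\psi_n:=A_n\bar{\mathbf b}$, Lemma~\ref{le4} gives
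\[
W(\psi_n)\ge W^*-\frac{\log(2C_n)+2\log(1/\kappa)}{n}.
\]
Since $2s\le2^s$, we have $2C_n\le(4q)^s(n+1)^{s^2}$, which proves (a).

\medskip
(b) We use Theorem 1 of Han, Jana and Wu~\cite{HJW23}. It provides an absolute constant $C$ such that, for $3\le s\le\sqrt N/C$ and every probability vector $\hat p$ computed from $\xi_{-N+1}^0$,
\begin{equation}\label{hjw}
\sup\E\Bigl\{\log\frac{p(\xi_0,\xi_1)}{\hat p(\xi_1)}\Bigr\}\ge\frac{s^2}{CN}\log\frac N{s^2}.
\end{equation}
The supremum is over all stationary Markov chains on $s$ states, and $p$ denotes the transition matrix.

If $x=e_i$, then all wealth is in asset $i$ before trading, and therefore
\[
\gamma(b,b';z)=\frac{b^{(i)}}{\sum_jb'^{(j)}/\lambda_{ij}} .
\]
For a rule with portfolios $b_t$, put
\[
R_t:=\sum_j\frac{b_t^{(j)}}{\lambda_{\xi_tj}}\in[1,1/\kappa],\qquad
\hat p_t(j):=\frac{b_t^{(j)}}{\lambda_{\xi_tj}R_t}.
\]
Then $\hat p_t$ is a probability vector, and
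\[
g(b_0,b_1;Z_1)=\log\hat p_0(\xi_1)+\log\lambda_{\xi_0\xi_1}+\log R_0-\log R_1 .
\]
By stationarity, the expected gain of the rule is $\E\log\hat p_0(\xi_1)+\E\log\lambda_{\xi_0\xi_1}$.

The rule with $b_t^{(j)}$ proportional to $\lambda_{\xi_tj}\,p(\xi_t,j)$ has $\hat p_0=p(\xi_0,\cdot)$. Comparing it with $\psi$ and using (\ref{WleW}), we get
\[
W^*-W(\psi)\ge\E\Bigl\{\log\frac{p(\xi_0,\xi_1)}{\hat p_0(\xi_1)}\Bigr\}.
\]
Here $\hat p_0$ belongs to $\psi$ and is a function of $\xi_{-N+1}^0$. Now (\ref{hjw}) gives the assertion. \qed

\appendix
\section*{Appendix: Proof of Lemma \ref{le1}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Fix $L\in\N$ and $m\ge2d$, and let $\F_t$ be the $\sigma$-algebra generated by $Z_{-\infty}^t$. For $c\in\Delta_m$ define value functions recursively by $v_0:=0$ and
\[
v_j(c;Z_{-\infty}^0):=\E\Bigl\{\max_{c'\in\Delta_m}\bigl(g(c,c';Z_1)+v_{j-1}(c';Z_{-\infty}^1)\bigr)\Bigm|\F_0\Bigr\}\qquad(j=1,\dots,L).
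\]
We choose versions with values in $[-j\log(m/\kappa),0]$. By stationarity, the same functions satisfy this recursion at every other time.

Let $\mathbf b$ be a strategy with values in $\Delta_m$, and write $g_t=g(b_{t-1},b_t;Z_t)$. The portfolio $b_{t-1}$ is $\F_{t-1}$-measurable and takes finitely many values. Therefore
\begin{equation}\label{bellman}
\E\bigl\{g_t+v_{j-1}(b_t;Z_{-\infty}^t)\bigm|\F_{t-1}\bigr\}\le v_j(b_{t-1};Z_{-\infty}^{t-1})\qquad\text{a.s.}
\end{equation}
Equality holds if $b_t$ attains the maximum in the definition of $v_j$.

Put $v^*:=\max_{c\in\Delta_m}v_L(c;\cdot)$. Consider the strategy in which $b_0$ attains this maximum and in which $b_t$ gives equality in (\ref{bellman}) for $j=L-t+1$, $t=1,\dots,L$. Ties are broken by a fixed order on $\Delta_m$. Its expected log-wealth after $L$ periods is $\E v^*(Z_{-\infty}^0)$, so that
\begin{equation}\label{vstar}
\E v^*(Z_{-\infty}^0)\le V_L .
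\end{equation}

We return to an arbitrary strategy with values in $\Delta_m$, and we average the value functions over the horizon, as is customary in average-reward control. Set
\[
h_t:=\frac1L\sum_{j=0}^{L-1}v_j(b_t;Z_{-\infty}^t).
\]
Since $v_0=0$, the mean of (\ref{bellman}) over $j=1,\dots,L$ gives
\[
\E\{g_t+h_t\mid\F_{t-1}\}\le h_{t-1}+\frac1Lv^*(Z_{-\infty}^{t-1}).
\]
The random variables $D_t:=g_t+h_t-\E\{g_t+h_t\mid\F_{t-1}\}$ are uniformly bounded martingale differences, and
\[
\log S_n(\mathbf b)\le h_0-h_n+\sum_{t=1}^nD_t+\frac1L\sum_{t=1}^nv^*(Z_{-\infty}^{t-1}).
\]
The sequence $(h_t)$ is bounded, and $n^{-1}\sum_{t\le n}D_t\to0$ a.s.\ by Azuma's inequality and the Borel--Cantelli lemma. The ergodic theorem and (\ref{vstar}) now show that
\[
\limsup_{n\to\infty}\frac1n\log S_n(\mathbf b)\le\frac{V_L}{L}\qquad\text{a.s.}
\]

Finally, let $\mathbf b$ be any strategy. We apply the last inequality to $(\rho_m(b_t))_t$ and use Lemma~\ref{le3}. This gives
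\[
\limsup_{n\to\infty}\frac1n\log S_n(\mathbf b)\le\frac{V_L}{L}+\frac{2d}{m\kappa}\qquad\text{a.s.}
\]
The infimum over the countably many pairs $(L,m)$ is $W^*$. \qed

\begin{thebibliography}{99}

\bibitem{Al92} Algoet, P. (1992). Universal schemes for prediction, gambling and portfolio selection. \emph{Ann. Probab.} \textbf{20} 901--941.

\bibitem{AC88} Algoet, P. and Cover, T.M. (1988). Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. \emph{Ann. Probab.} \textbf{16} 876--898.

\bibitem{BESZ20} Babaei, E., Evstigneev, I.V., Schenk-Hopp\'e, K.R. and Zhitlukhin, M. (2020). Von Neumann--Gale dynamics and capital growth in financial markets with frictions. \emph{Math. Financ. Econ.} \textbf{14} 283--305.

\bibitem{BC88} Barron, A.R. and Cover, T.M. (1988). A bound on the financial value of information. \emph{IEEE Trans. Inform. Theory} \textbf{34} 1097--1100.

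\bibitem{BK99} Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. \emph{Mach. Learn.} \textbf{35} 193--205.

\bibitem{Co91} Cover, T.M. (1991). Universal portfolios. \emph{Math. Finance} \textbf{1} 1--29.

\bibitem{ES08} Evstigneev, I.V. and Schenk-Hopp\'e, K.R. (2008). Stochastic equilibria in von Neumann--Gale dynamical systems. \emph{Trans. Amer. Math. Soc.} \textbf{360} 3345--3364.

\bibitem{GLU06} Gy\"orfi, L., Lugosi, G. and Udina, F. (2006). Nonparametric kernel-based sequential investment strategies. \emph{Math. Finance} \textbf{16} 337--357.

\bibitem{GV08} Gy\"orfi, L. and Vajda, I. (2008). Growth optimal investment with transaction costs. In \emph{Algorithmic Learning Theory. Lecture Notes in Computer Science} \textbf{5254} 108--122. Berlin: Springer.

\bibitem{GW12} Gy\"orfi, L. and Walk, H. (2012). Empirical portfolio selection strategies with proportional transaction costs. \emph{IEEE Trans. Inform. Theory} \textbf{58} 6320--6331.

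\bibitem{HJW23} Han, Y., Jana, S. and Wu, Y. (2023). Optimal prediction of Markov chains with and without spectral gap. \emph{IEEE Trans. Inform. Theory} \textbf{69} 3920--3959.

\bibitem{HJW24} Han, Y., Jiang, T. and Wu, Y. (2024). Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. \emph{Proc. Mach. Learn. Res.} \textbf{247} 2270--2307.

\bibitem{Iy05} Iyengar, G. (2005). Universal investment in markets with transaction costs. \emph{Math. Finance} \textbf{15} 359--371.

\bibitem{IC00} Iyengar, G. and Cover, T.M. (2000). Growth optimal investment in horse race markets with costs. \emph{IEEE Trans. Inform. Theory} \textbf{46} 2675--2683.

\bibitem{JT93} Jegadeesh, N. and Titman, S. (1993). Returns to buying winners and selling losers: Implications for stock market efficiency. \emph{J. Finance} \textbf{48} 65--91.

\bibitem{Ka99} Kabanov, Yu.M. (1999). Hedging and liquidation under transaction costs in currency markets. \emph{Finance Stoch.} \textbf{3} 237--248.

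\bibitem{KW13} Kohler, M. and Walk, H. (2013). On data-based optimal stopping under stationarity and ergodicity. \emph{Bernoulli} \textbf{19} 931--953.

\bibitem{PS07} Palczewski, J. and Stettner, \L. (2007). Growth-optimal portfolios under transaction costs. Available at arXiv:0707.3198.

\end{thebibliography}

\end{document}
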